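\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Gl}{G^{(\lambda)}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]

\begin{document}
\title{The Cost of the Transition Band in Coarse Quantization of Bandlimited Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$-bit quantization of bandlimited functions at oversampling rate $\lambda$, followed by reconstruction with a fixed kernel. We prove that if the kernel passes a set of frequencies $\Omega$ times as large as the signal band, then no quantizer has worst-case error smaller than $2^{-(K/\Omega+o(1))\lambda}$. For kernels satisfying the sampling theorem on a compact spectrum, the exponent $K/\Omega$ is asymptotically sharp in $K$. An amplitude-dependent version shows that the exponent in the lower bound of Krahmer and Ward is not attained by any fixed kernel. In particular, compactly supported kernels do not admit exponential accuracy at all. The proof rests on a bound for the number of words whose spectrum is prescribed, to exponential precision, on a narrow band.
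\end{abstract}

\section{Introduction}

An oversampled converter represents a bandlimited function by a fast stream of symbols from a small alphabet, and recovers it by low-pass filtering. The accuracy of such a converter is limited by counting: there must be enough streams to distinguish the functions that it represents. Sigma-Delta ($\Sigma\Delta$) quantization meets this limit in a weak sense, since its error can be made exponentially small in the oversampling rate \cite{Gun03,DGK}. However, the exponents achieved are much smaller than counting allows, and it has remained open whether the counting bounds are tight \cite{DGK,KW}.

A well-localized filter cannot cut off at the edge of the signal band. It also passes a transition band, in which the output has to be nearly zero. The known $\Sigma\Delta$ error bounds pay for this band, while the known lower bounds ignore it. Indeed, the signals carry no information there, so counting signals cannot detect it.

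In this paper, we prove that keeping the transition band quiet costs as many bits per unit of bandwidth as representing the signal. This answers the tightness question negatively for every fixed kernel, and it determines the optimal exponent to leading order in the bit-depth.

\subsection{Preliminaries}

We write $\hat\varphi(\omega)=\int\varphi(t)e^{-i\omega t}dt$. For $0<\mu<1$, let $B_\mu$ be the set of real continuous functions bounded by $\mu$ whose distributional Fourier transform is supported in $[-\pi,\pi]$. The alphabet $\A_K$ consists of $2^K$ equally spaced points of $[-1,1]$, including $\pm1$. A \emph{kernel} is a real Schwartz function $\varphi$ with $\int\varphi=1$. Following \cite{KW}, we set
\[
(\Phi_\lambda q)(t)=\frac1\lambda\sum_{n\in\Z}q_n\varphi(t-n/\lambda),\qquad
E_K(\lambda)=\sup_{f\in B_\mu}\ \inf_{q\in\A_K^\Z}\|f-\Phi_\lambda q\|_\infty .
\]
The quantizer is arbitrary and need not be causal. The optimal exponent is
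\[
\alpha_K=\limsup_{\lambda\to\infty}\frac1\lambda\log_2\frac1{E_K(\lambda)}.
\]
We measure the spectrum of the kernel by
\[
\Omega=1+\frac1{2\pi}\big|\{\omega:|\omega|>\pi,\ \hat\varphi(\omega)\ne0\}\big|\in[1,\infty].
\]

For a real power series $G$, let $G_n$ be the $n\times n$ lower triangular Toeplitz matrix that represents multiplication by $G$ modulo $z^n$. We identify a sequence with its generating function. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\log$ is the natural logarithm. Entropy and mutual information are denoted by $H$ and $\MI$.

\subsection{Error exponents and prior work}

Daubechies and DeVore \cite{DD} constructed stable one-bit $\Sigma\Delta$ schemes of every order. G\"unt\"urk \cite{Gun03} obtained exponential accuracy, and Deift, G\"unt\"urk and Krahmer \cite{DGK} raised the one-bit exponent to about $0.102$ for small $\mu$. This value refers to kernels with $\Omega$ close to $1$. If $\hat\varphi$ is supported in $[-\Omega\pi,\Omega\pi]$, the exponents in their estimates are divided by $\Omega$.

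In the other direction, metric entropy gives $\alpha_K\le K$; see \cite{CD,Gun03}. Krahmer and Ward \cite[Theorem 3.1]{KW} improved this to
\begin{equation}\label{eq:KW}
\alpha_K\le K-1+h\Big(\frac{1+\mu}2\Big),
\end{equation}
where $h$ is the binary entropy in bits. They point out the large gap between \eqref{eq:KW} and the constructions. Neither bound depends on the kernel.

Relations between the entropy and the spectrum of a stream go back to Justesen \cite{Jus}, and the cost of a spectral notch for a linear noise-shaping filter is given by the theorem of Gerzon and Craven \cite{GC}. Estimates based on the power spectrum compare the stream with a Gaussian process and lose a constant number of bits per sample. In coarse quantization, that is the size of the quantity we want to bound.

\section{Main results}

Let $\nu_\mu$ be the probability distribution on $\A_K$ that is proportional to $e^{tx}$, with $t>0$ chosen so that its mean is $\mu$. Let $H_\mu$ be its entropy in bits, and put $H_\mu^\infty=-\log_2\nu_\mu(1)>0$. For $K=1$ we have $H_\mu=h(\frac{1+\mu}2)$. In general, $H_\mu$ is at most the right side of \eqref{eq:KW}. To see this, round $x\in\A_K$ randomly to $\pm1$ with mean $x$, and apply the data processing inequality to $\nu_\mu$ and the uniform distribution.

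\begin{theorem}\label{thm:main}
Let $\varphi$ be a kernel and let $0<\mu<1$.
\begin{enumerate}[(i)]
\item For every $K\ge1$,
\[
\alpha_K\le\frac K\Omega\qquad\text{and}\qquad
\alpha_K\le\max\Big\{\frac{H_\mu}\Omega,\ H_\mu-H_\mu^\infty\Big\}.
\]
If $\Omega=1$, then $\alpha_K=0$.
\item If $\hat\varphi=1$ on $[-\pi,\pi]$, and $\supp\hat\varphi$ is compact and has measure $2\pi\Omega$, then
\[
\lim_{K\to\infty}\frac{\alpha_K}K=\frac1\Omega .
\]
\end{enumerate}
Consequently, the inequality \eqref{eq:KW} is strict for every kernel, bit-depth and amplitude.
\end{theorem}

\begin{remark}
Suppose the transition band is as wide as the signal band, so that $\Omega=2$. Then $\alpha_1\le1/2$, whereas \eqref{eq:KW} tends to $1$ as $\mu\to0$. If $\varphi$ is compactly supported, then $\hat\varphi$ has isolated zeros. Hence $\Omega=\infty$ and $\alpha_K=0$.
\end{remark}

\begin{remark}
The theorem does not give the exact value of $\alpha_K$ for fixed $K$. It also leaves open whether $\alpha_1$ approaches $H_\mu$ along a sequence of kernels with $\Omega\to1$. Kernels that vary with $\lambda$ are not covered.
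\end{remark}

Part (i) is derived from a counting theorem. For $c>0$, put
\begin{equation}\label{eq:G}
G(z)=\exp\Big(c\,\frac{1+z}{1-z}\Big).
\end{equation}
As we shall see, this is the limit of causal filters that have gain $e^{c\lambda}$ on a low-frequency set of relative measure $1/\lambda$, and gain $1$ elsewhere.

\begin{theorem}\label{thm:count}
Let $\nu$ be a probability distribution supported on a finite arithmetic progression $\A$, and put $H^\infty(\nu)=-\log\max_x\nu(x)$. For all $c,B,\epsilon>0$ there is an integer $m$ with the following property. If the first $m$ coefficients of a real power series $G'$ are within $1/m$ of those of $G$, then for all $N\ge m$ and $x\in\R^N$,
\[
\nu^N\big\{w\in\A^N:\|G'_Nw-x\|^2\le BN\big\}\le\exp\big(-N(\min\{c,H^\infty(\nu)\}-\epsilon)\big).
\]
\end{theorem}

\begin{remark}
For uniform $\nu$ and $c\le\log|\A|$, there are at most $|\A|^Ne^{-(c-\epsilon)N}$ such words. It is essential that this holds for every center $x$, since we need it at $x=0$, which might be atypical.
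\end{remark}

Theorem \ref{thm:count} is an analogue, in unbounded dimension, of Shmerkin's Frostman bound for self-similar measures \cite{Shm}; see also \cite{JR}. We do not use that result. We do borrow from Hochman \cite{Hoc} the strategy of showing that repeated convolution does not increase entropy, by way of the Kaimanovich--Vershik inequality \cite{KV}. Other techniques are credited where they occur.

\section{Proof of Theorem \ref{thm:main}}

Both parts use the same filters. Let $a>0$, let $\psi$ be smooth, even and compactly supported with $0\le\psi\le1$, and put $c=\frac a{2\pi}\int\psi$. For large $\lambda$ define
\begin{equation}\label{eq:Gl}
\Gl(z)=\exp\Big(\frac a{2\pi}\int\frac{e^{i\omega/\lambda}+z}{e^{i\omega/\lambda}-z}\,\psi(\omega)\,d\omega\Big)
=\exp\Big(c+2a\sum_{j\ge1}\check\psi(j/\lambda)z^j\Big),
\end{equation}
where $\check\psi$ is the inverse Fourier transform of $\psi$. This series is real, it is smooth on the closed unit disk, and
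\[
|\Gl(e^{i\theta})|=e^{a\lambda\psi(\lambda\theta)}\qquad(|\theta|\le\pi).
\]
Each of its coefficients converges to the corresponding coefficient of \eqref{eq:G} as $\lambda\to\infty$.

\subsection{Proof of (i)}

Suppose that $\|f-\Phi_\lambda q\|_\infty\le\varepsilon$. Let $w$ be the restriction of $q$ to $[0,N)$, extended by zero, and put $T=N/\lambda$. The decay of $\varphi$ gives
\begin{equation}\label{eq:trunc}
|\Phi_\lambda w-f1_{[0,T]}|\le\varepsilon1_{[0,T]}+\rho,\qquad
\rho(t)=C_\lambda\big(1+\operatorname{dist}(t,\{0,T\})\big)^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:FT}
\widehat{\Phi_\lambda w}(\omega)=\lambda^{-1}w(e^{-i\omega/\lambda})\hat\varphi(\omega).
\end{equation}
Below, $O_\lambda(1)$ denotes a quantity bounded independently of $N$, $f$ and $q$.

If $\Omega=1$, then $\hat\varphi(\pi)=0$. Take $f=\mu\cos\pi t$ and compare Fourier transforms at $\pi$ using \eqref{eq:trunc}. This gives $\mu T/2\le\varepsilon T+O_\lambda(1)$, so $E_K(\lambda)\ge\mu/2$ and $\alpha_K=0$.

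Now let $\Omega>1$. Suppose that $a>0$ and that $E_K(\lambda)<\varepsilon:=e^{-a\lambda}$ for arbitrarily large $\lambda$. Fix $0<\eta<1/2$, and fix $\psi\not\equiv0$ with support in the open set $\{|\omega|>\pi,\ \hat\varphi(\omega)\ne0\}$. We take first such a $\lambda$, and then $N$, sufficiently large.

\emph{There are many words.} Let $\beta$ be a real Schwartz function with $\beta(0)=1$ and spectrum in $[-\eta\pi,\eta\pi]$. Put
\[
\chi(t)=\beta(t)\frac{\sin(\pi(1-\eta)t)}{\pi(1-\eta)t},\qquad t_j=\frac j{1-\eta},\qquad C_\chi=\sup_t\sum_j|\chi(t-t_j)|.
\]
Consider the functions
\[
f=\mu(1-\eta)+\sum_jb_j\chi(\cdot-t_j),\qquad b_j\in5\varepsilon\Z,\quad|b_j|\le\eta\mu/C_\chi,
\]
where the sum is over the $(1-\eta)T-O_\lambda(1)$ indices with $t_j\in[0,T]$ and $\rho(t_j)\le\varepsilon$. They belong to $B_\mu$ and satisfy $f\ge\mu(1-2\eta)$.

Choose a quantization of each $f$ with error at most $\varepsilon$, and let $\cL\subset\A_K^N$ be the resulting set of words. Since $f(t_j)=\mu(1-\eta)+b_j$, the bound \eqref{eq:trunc} shows that different functions give different words. Each $b_j$ takes at least $\eta\mu/(5C_\chi\varepsilon)$ values, so
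\begin{equation}\label{eq:many}
\log|\cL|\ge N\big((1-\eta)a-\eta\big).
\end{equation}
Integrating \eqref{eq:trunc} also shows that every word in $\cL$ has mean at least $\mu-3\eta$.

\emph{These words are small on the transition band.} Choose a Schwartz function $\zeta$ with $\hat\zeta=1$ on $\supp\psi$ and $\hat\zeta=0$ near $[-\pi,\pi]$. Then $\zeta*f=0$, so $\zeta*(f1_{[0,T]})$ decays rapidly away from $0$ and $T$. In particular, its $L^2$ norm is bounded. By \eqref{eq:trunc},
\[
\Big(\frac1{2\pi}\int_{\supp\psi}|\widehat{\Phi_\lambda w}|^2\Big)^{1/2}\le\varepsilon\sqrt T+O_\lambda(1).
\]
With $\sigma=\min_{\supp\psi}|\hat\varphi|>0$, equation \eqref{eq:FT} yields
\[
\frac1{2\pi}\int_{\lambda\theta\in\supp\psi}|w(e^{i\theta})|^2d\theta\le2\sigma^{-2}\varepsilon^2N .
\]
We have $|\Gl|\le1/\varepsilon$ on this set and $|\Gl|=1$ on the rest of the circle. Parseval's identity therefore gives
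\[
\|\Gl_Nw\|^2\le(1+2\sigma^{-2})N\qquad(w\in\cL).
\]
The constant does not depend on $\lambda$, so Theorem \ref{thm:count} applies with $x=0$. For each fixed $\nu$ we obtain
\begin{equation}\label{eq:few}
\log\nu^N(\cL)\le-N\big(\min\{c,H^\infty(\nu)\}-\eta\big).
\end{equation}

\emph{Comparison.} Take $\nu(x)=e^{tx}/Z$ with $t\ge0$. Each $w\in\cL$ satisfies $\log\nu^N(w)\ge N(t(\mu-3\eta)-\log Z)$. Combine this with \eqref{eq:many} and \eqref{eq:few}, let $\eta\to0$, and let $\frac1{2\pi}\int\psi$ increase to $\Omega-1$. The result is
\[
a+\min\{(\Omega-1)a,\ H^\infty(\nu)\}\le\log Z-t\mu .
\]
For $t=0$, both $H^\infty(\nu)$ and the right side equal $K\log2$. As $a>0$, this forces $\Omega a\le K\log2$. For $\nu=\nu_\mu$, the right side is $H_\mu\log2$, which gives the second bound. \qed

\subsection{Proof of (ii)}

In view of (i), only the lower bound on $\alpha_K$ remains. We use greedy $\Sigma\Delta$ quantization with the $\ell^1$ stability criterion of \cite{Gun03}, and a minimum-phase filter as in \cite{GC}.

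Choose $\psi=1$ on $\supp\hat\varphi$, with $\Omega'=\frac1{2\pi}\int\psi$ arbitrarily close to $\Omega$. Put
\[
F(z)=\frac{e^c(1-z)^2}{\Gl(z)}=\sum_{j\ge0}d_jz^j,\qquad d_0=1,\quad c=a\Omega'.
\]
By \eqref{eq:Gl}, the coefficients of $z(\log\Gl)'$ are $2a\lambda u(j/\lambda)$, where $u(t)=t\check\psi(t)$. Their second differences have $\ell^1$ norm at most $C_\psi a$, uniformly in $\lambda$. Since $|\Gl|\ge1$ on the circle, we get $|F'|\le(4+C_\psi a)e^c$ there. By Cauchy--Schwarz,
\[
\sum_j|d_j|\le C'_\psi(1+a)e^{a\Omega'}.
\]
For $a=(K\log2-2\log K)/\Omega'$ and large $K$, this is at most $(1-\mu)(2^K-1)$.

Let $y_n=f(n/\lambda)$. Let $q_n$ be a point of $\A_K$ nearest to $y_n+\sum_{j\ge1}d_jv_{n-j}$, and let $v_n$ be $q_n$ minus this number. Starting from $v=0$, induction shows that the number being rounded lies in $[-1,1]$ and that $|v_n|\le(2^K-1)^{-1}$. Send the starting index to $-\infty$ along a subsequence. We obtain two-sided sequences with $q-y=d*v$ and $\|v\|_\infty\le1$.

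For large $\lambda$, the sampling theorem gives $\Phi_\lambda y=f$. Hence
\[
\Phi_\lambda q-f=\frac1\lambda\sum_nv_n\Psi(\cdot-n/\lambda),\qquad\hat\Psi(\omega)=F(e^{-i\omega/\lambda})\hat\varphi(\omega).
\]
On $\supp\hat\varphi$ we have $|\Gl(e^{-i\omega/\lambda})|=e^{a\lambda}$. By \eqref{eq:Gl}, the first two $\omega$-derivatives of $\log\Gl(e^{-i\omega/\lambda})$ are $O(\lambda)$. Thus $\hat\Psi$ and $\hat\Psi''$ are $O(\lambda^2e^{-a\lambda})$, and
\[
|\Psi(t)|\le C\lambda^2e^{-a\lambda}(1+t^2)^{-1}.
\]
It follows that $\alpha_K\ge(K-2\log_2K)/\Omega'$ for large $K$. \qed

\section{Proof of Theorem \ref{thm:count}}

We summarize each block of a random word by a short vector of integers. At suitable scales, adding many conditionally independent copies of this summary hardly increases its entropy. On the other hand, a sum of many words behaves like a word over a large alphabet, for which the summary carries about $c$ nats per unpredictable coordinate. Comparing the two estimates proves the theorem.

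After an affine change, which alters only $x$ and $B$, we may assume that $\A\subset\{0,\dots,D\}$ with $D\ge1$. We may also assume $\epsilon<1$. It suffices to prove the bound with $8\epsilon$ in place of $\epsilon$.

\subsection{Two properties of $G$}

The function $S=1/G=\sum s_jz^j$ is bounded in the disk and has modulus $1$ almost everywhere on the circle. Thus $S_n=G_n^{-1}$ is a contraction, $\sum s_j^2=1$, and
\begin{equation}\label{eq:HS}
\|S_n\|_{\rm HS}^2=\sum_{j<n}(n-j)s_j^2=n-o(n).
\end{equation}
Hence the number $r_n$ of singular values of $G_n$ exceeding $2$ is $o(n)$. Let $\Pi_n$ be the $r_n\times n$ matrix whose rows are the corresponding left singular vectors. Then
\begin{equation}\label{eq:rest}
\|(\mathrm{Id}-\Pi_n^T\Pi_n)G_n\|\le2 .
\end{equation}

The second property concerns sparse sets of coordinates. Given integers $R\ge2$ and $b\ge1$, put $P=Rb$. A \emph{pattern} is a set $\{j\ge0:(j-s)\bmod P<b\}$, where $s$ is an integer. For $0\le t<b$, let $U^{(t)}$ be the pattern whose first run is $\{0,\dots,t\}$, and define
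\[
\ell(t,n)=\min\{\|G_nu\|:u\in\R^n,\ u_0=1,\ \supp u\subset U^{(t)}\}\ge e^c .
\]

Let $U$ be the intersection of a pattern with $[0,n)$. Factor the matrix formed by the columns of $G_n$ indexed by $U$ as $\Theta T$, where $\Theta$ has orthonormal columns and $T$ is lower triangular with positive diagonal. Then $T_{kk}$ is the minimum of $\|G_nu\|$ over vectors supported in $U\cap[k,n)$ with $u_k=1$. Therefore
\begin{equation}\label{eq:pivot}
T_{kk}=\ell(t_k,n-k),
\end{equation}
where $t_k$ is the number of elements that follow $k$ in its run of the pattern.

Lemma \ref{lem:pivot} in the appendix shows that, given $R$, there are $A>0$ and $b_0$ such that
\begin{equation}\label{eq:cap}
\frac1P\sum_{t=0}^{b-1}\min\{\log\ell(t,n),A\}\ge c-\epsilon\qquad(b\ge b_0,\ n\ge m_0(b)).
\end{equation}
The important point is that $A$ does not depend on $b$.

\subsection{Choice of scales}

Let $C_\epsilon\ge0$ be the constant in Lemma \ref{lem:ent}(c). Choose $R\ge2$ so that
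\begin{equation}\label{eq:R}
\frac1R\Big(C_\epsilon+\frac12\log\big(2\pi e(1+(1+D^2)R)\big)\Big)\le\epsilon .
\end{equation}
Take $A$ from \eqref{eq:cap}, and set
\[
M=\lceil e^{2A}\rceil,\qquad\gamma=\frac{\epsilon^2}{8M},\qquad B_1=2B+2D^2,\qquad B_2=2(2+2D)^2+2B_1 .
\]
By Lemma \ref{lem:ent}(a) and concavity, there is $\tau>0$ with the following property.

\begin{itemize}
\item[(P)] Suppose that random integer vectors of total dimension at most $\tau N$ can be predicted, each from its own given data, with total mean square error at most $B_2N$. Then their conditional entropies given those data sum to at most $\gamma N$.
\end{itemize}

Partition $[0,\log(D+1)]^2$ into squares of side at most $\gamma$. By Ramsey's theorem, there is $J$ such that any coloring of the pairs in $\{1,\dots,J\}$ by these squares has a monochromatic set of size four.

Choose $n_1$ so that $r_n\le n\min\{\tau,1/M\}$ for $n\ge n_1$. Given $n_j$, choose an integer $b_j\ge\max\{b_0,\,2n_j\log(D+1)/\gamma\}$. Then choose a multiple $n_{j+1}$ of $Rb_jn_j$ with $n_{j+1}\ge cm_0(b_j)/\epsilon$.

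Finally, take $m$ much larger than $n_J$. Then $\|G'_n-G_n\|\le1$ for $n\le n_J$. We may assume that $n_J$ divides $N$: otherwise, discard fewer than $n_J$ final coordinates, having doubled $B$ at the outset.

Let $\cL$ be the set in the theorem, assumed to have positive measure, and let $w$ have distribution $\nu^N$ conditioned on $\cL$. Then
\begin{equation}\label{eq:gibbs}
\log\nu^N(\cL)=H(w)+\sum_k\E\log\nu(w_k).
\end{equation}

For each chosen scale $n$, partition $[0,N)$ into consecutive \emph{$n$-blocks}. For an $n$-block $I$, let $\cP_I$ be the $\sigma$-field generated by the coordinates of $w$ that precede $I$, and define the summary
\[
X_I=\lfloor\Pi_nG_nw_I\rfloor\in\Z^{r_n},
\]
with rounding in each coordinate. Since $G'_N$ is lower triangular, $(G'_Nw-x)_I=G'_nw_I-o_I$ for a $\cP_I$-measurable vector $o_I$. Consequently,
\begin{equation}\label{eq:v}
v_I:=G_nw_I-o_I\qquad\text{satisfies}\qquad\sum_{|I|=n}\|v_I\|^2\le B_1N .
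\end{equation}

For scales $n<L$, let $I^L$ be the $L$-block containing $I$, and put
\[
\sH(n,L)=\frac1N\sum_{|I|=n}H(w_I\mid\cP_{I^L}),\qquad
\sX(n,L)=\frac1N\sum_{|I|=n}H(X_I\mid\cP_{I^L}).
\]
Both numbers lie in $[0,\log(D+1)]$. By the choice of $J$, there are four scales $n_*<n<L<L'$ such that each of $\sH$ and $\sX$ varies by at most $\gamma$ over the pairs among them. Fix these scales, and let $b=b_j$, where $n_*=n_j$.

For an $n$-block $I$, write $\cF=\cP_{I^L}$. Since $\|X_I-\Pi_no_I\|\le\sqrt n+\|v_I\|$, property (P) gives $\sum_IH(X_I\mid\cP_I)\le\gamma N$. Also,
\[
H(X_I\mid\cF)\le H(w_I\mid\cF)-H(w_I\mid\cP_I)+H(X_I\mid\cP_I).
\]
Summing and using the chain rule, we find
\begin{equation}\label{eq:state}
\frac{H(w)}N\le\sH(n,L)-\sX(n,L)+\gamma .
\end{equation}

\subsection{Adding copies does not increase entropy}

Let $\Sigma_I$ be the sum of $M$ copies of $X_I$ that are conditionally independent given $\cF$. We claim that
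\begin{equation}\label{eq:upper}
\sum_{|I|=n}H(\Sigma_I\mid\cF)\le N\big(\sX(n,L)+\epsilon\big).
\end{equation}

Fix an $L$-block $Q$, with $n$-blocks $I_1,I_2,\dots$ in increasing order. Put $\cF=\cP_Q$ and $\cE=\cP_{Q^{L'}}\subset\cF$. Define
\[
V_i=w_{I_i},\qquad X_i=X_{I_i},\qquad O_i=\lfloor\Pi_n(o_Q)_{I_i}\rfloor,\qquad Y_i=O_i-X_i .
\]
Let $\cG_i$ be generated by $\cE$ and $O_{<i}$. Each $O_i$ is $\cF$-measurable, so $\cE\subset\cG_i\subset\cF$. In the following estimates, sums run over all $Q$ and $i$.

First, \eqref{eq:rest} and \eqref{eq:v} give
\[
\|o_Q-\Pi_L^TX_Q\|\le(2+2D)\sqrt L+\|v_Q\|.
\]
Thus (P) applies to the prediction of $(O_i)_i$ from $X_Q$. By the chain rule,
\begin{equation}\label{eq:c1}
\sum H(O_i\mid\cG_i)\le N\big(\sX(L,L')+\gamma\big).
\end{equation}

Second, $(o_Q)_{I_i}=G_nV_i+u_i-(v_Q)_{I_i}$, where $u_i$ is a function of $V_{<i}$. Hence $\|Y_i-\Pi_nu_i\|\le\sqrt n+\|(v_Q)_{I_i}\|$, and (P) gives $\sum H(Y_i\mid V_{<i})\le\gamma N$. Since $O_{<i}$ is a function of $(Y_{<i},V_{<i})$,
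\[
\MI(X_i;Y_i\mid\cG_i)\le H(V_i\mid\cE)-H(V_i\mid Y_{\le i},V_{<i},\cE).
\]
The chain rule in the order $Y_1,V_1,Y_2,V_2,\dots$ gives
\[
H(w_Q\mid\cE)\le\sum_i\big(H(Y_i\mid V_{<i})+H(V_i\mid Y_{\le i},V_{<i},\cE)\big).
\]
Therefore
\begin{equation}\label{eq:c2}
\sum\MI(X_i;Y_i\mid\cG_i)\le N\big(\sH(n,L')-\sH(L,L')+\gamma\big)\le2\gamma N .
\end{equation}

Third, directly from the choice of scales,
\begin{equation}\label{eq:c3}
\sum\big(H(X_i\mid\cE)-H(X_i\mid\cF)\big)=N\big(\sX(n,L')-\sX(n,L)\big)\le\gamma N .
\end{equation}

We combine these by a version of the entropic Balog--Szemer\'edi--Gowers argument \cite{Tao}, in the form used in \cite[Appendix A]{GGMT}. Drop the index $i$. Let $X',X''$ be conditionally independent copies of $X$ given $\cF$, and put $Y'=O-X'$ and $Y''=O-X''$. The variable
\[
Z=O-X'-X''=Y'-X''=Y''-X'
\]
is determined by each of the pairs $(Y',X'')$ and $(Y'',X')$. Together, these pairs determine $(O,X',X'')$. By submodularity,
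\[
H(Z\mid\cG)+H(O,X',X''\mid\cG)\le2H(X\mid\cG)+2H(Y\mid\cG).
\]
In addition,
\begin{align*}
H(O,X',X''\mid\cG)&\ge H(O\mid\cG)+2H(X\mid\cF),\\
H(X\mid\cG)+H(Y\mid\cG)&\le\MI(X;Y\mid\cG)+H(O\mid\cG)+H(X\mid\cE).
\end{align*}
Since $H(X'+X''\mid\cF)=H(Z\mid\cF)\le H(Z\mid\cG)$, it follows that
\[
H(X'+X''\mid\cF)\le H(O\mid\cG)+2\MI(X;Y\mid\cG)+2\big(H(X\mid\cE)-H(X\mid\cF)\big).
\]
By \eqref{eq:c1}--\eqref{eq:c3}, the sum of the left sides is at most $N(\sX(n,L)+8\gamma)$. Apply Lemma \ref{lem:ent}(b) conditionally on $\cF$. This gives \eqref{eq:upper}, because $8M\gamma\le\epsilon$.

\subsection{A lower bound for the entropy of the sum}

Fix an $n$-block $I$, identify it with $[0,n)$, and fix an atom of $\cF$. Through \eqref{eq:lowU}, all probabilities and entropies refer to the conditional distribution on this atom. Put
\[
p_k=H(w_k\mid w_0,\dots,w_{k-1})\qquad(0\le k<n).
\]
Let $w^1,\dots,w^M$ be independent copies of $w_I$. Let $W$ be their sum, and let $\Sigma$ be the sum of their summaries. Write
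\[
G_nW=\Pi_n^T\Sigma+(\mathrm{Id}-\Pi_n^T\Pi_n)G_n\,\E W+\xi .
\]
The error $\xi$ is the sum of two orthogonal parts. One comes from rounding, and the other is bounded by \eqref{eq:rest}. Thus
\[
\E\|\xi\|^2\le M^2r_n+D^2Mn\le(1+D^2)Mn .
\]

Let $U$ be the intersection of a pattern with $[0,n)$, so that $|U|=n/R$, and let $U^c$ be its complement in $[0,n)$. Let $\cC$ consist of the coordinates in $U^c$ of all $M$ copies. Then
\begin{equation}\label{eq:chain}
H(\Sigma)\ge\sum_{k\in U}\MI(\Sigma;W_k\mid W_{U\cap[0,k)},\cC).
\end{equation}
We estimate the terms by successive prediction, as in \cite{SOW}. With $\Theta,T$ as in \eqref{eq:pivot}, the vector $TW_U-\Theta^T\xi$ is a function of $(\Sigma,\cC)$. Put
\[
\sigma_k=\E(\Theta^T\xi)_k^2,\qquad g_k=\min\{\log T_{kk},A\}\in[0,A].
\]
Since $T$ is lower triangular, $W_k$ can be predicted from $(\Sigma,\cC,W_{U\cap[0,k)})$ with mean square error $\sigma_k/T_{kk}^2$. Lemma \ref{lem:ent}(a) and $M\ge e^{2A}$ give
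\[
H(W_k\mid W_{U\cap[0,k)},\cC,\Sigma)\le\tfrac12\log M-g_k+\tfrac12\log\big(2\pi e(1+\sigma_k/M)\big).
\]

Next, put $p_k^U=H(w_k\mid w_{U\cap[0,k)},w_{U^c})\le p_k$. If $p_k^U\ge\epsilon$, condition further on the coordinates in $U\cap[0,k)$ of every copy. Lemma \ref{lem:ent}(c) then gives
\[
H(W_k\mid W_{U\cap[0,k)},\cC)\ge\tfrac12\log M-C_\epsilon .
\]
The remaining terms in \eqref{eq:chain} are nonnegative. Since $\sum_k\sigma_k\le(1+D^2)Mn$, concavity and \eqref{eq:R} yield
\[
H(\Sigma)\ge\sum_{k\in U:\ p_k^U\ge\epsilon}g_k-\epsilon n .
\]
We also have
\[
\sum_{k\in U}(p_k-p_k^U)\le H(w_U)-H(w_U\mid w_{U^c})=\MI(w_U;w_{U^c}).
\]
So at most $\MI(w_U;w_{U^c})/\epsilon$ indices satisfy both $p_k\ge2\epsilon$ and $p_k^U<\epsilon$. Hence
\begin{equation}\label{eq:lowU}
H(\Sigma)\ge\sum_{k\in U:\ p_k\ge2\epsilon}g_k-\epsilon n-\frac A\epsilon\,\MI(w_U;w_{U^c}).
\end{equation}

At most $2n/P$ of the $n_*$-blocks $I'\subset I$ meet both $U$ and $U^c$. By subadditivity and the choice of $b$,
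\[
\MI(w_U;w_{U^c}\mid\cF)\le\sum_{I'\subset I}H(w_{I'}\mid\cF)-H(w_I\mid\cF)+\gamma n .
\]
The sum of these quantities over $I$ is at most $N(\sH(n_*,L)-\sH(n,L)+\gamma)\le2\gamma N$. Note that $2A\gamma/\epsilon\le\epsilon$.

Now average \eqref{eq:lowU} over the $P$ patterns. The numbers $p_k$ do not depend on the pattern. For fixed $k$, each value $t_k=0,\dots,b-1$ occurs for exactly one pattern containing $k$. By \eqref{eq:pivot} and \eqref{eq:cap}, the average of $1_{k\in U}\,g_k$ is at least $c-\epsilon$ unless $n-k<m_0(b)$. The exceptional indices cost at most $cm_0(b)\le\epsilon n$.

Let $\kappa$ be the expected proportion of coordinates in $[0,N)$ with $p_k\ge2\epsilon$. Averaging over the atoms of $\cF$ and summing over $I$, we obtain
\begin{equation}\label{eq:lower}
\sum_{|I|=n}H(\Sigma_I\mid\cF)\ge N(c\kappa-4\epsilon).
\end{equation}

\subsection{Conclusion}

By \eqref{eq:upper} and \eqref{eq:lower}, we have $\sX(n,L)\ge c\kappa-5\epsilon$. The chain rule gives $N\sH(n,L)=\sum_k\E p_k$. Substituting into \eqref{eq:state} and then \eqref{eq:gibbs},
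\[
\frac1N\log\nu^N(\cL)\le\frac1N\sum_k\E\Big[p_k+\E\big(\log\nu(w_k)\mid\cF\big)-c\,1_{p_k\ge2\epsilon}\Big]+6\epsilon .
\]
Gibbs' inequality gives $p_k+\E(\log\nu(w_k)\mid\cF)\le0$. Thus the bracket is at most $-c$ when $p_k\ge2\epsilon$. Otherwise it is at most $2\epsilon-H^\infty(\nu)$. We conclude that
\[
\frac1N\log\nu^N(\cL)\le-\min\{c,H^\infty(\nu)\}+8\epsilon ,
\]
as required. \qed

\appendix

The first lemma collects standard entropy estimates. All random variables in it take finitely many values.

\begin{lemma}\label{lem:ent}
\begin{enumerate}[(a)]
\item If $u\in\Z^r$ and $u'\in\R^r$ is $\cF$-measurable, then
\[
H(u\mid\cF)\le\frac r2\log\big(2\pi e(1+\E\|u-u'\|^2/r)\big).
\]
\item If $X_1,\dots,X_M$ are independent copies of $X\in\Z^r$, with $M\ge2$, then
\[
H(X_1+\dots+X_M)\le H(X)+(M-1)\big(H(X_1+X_2)-H(X)\big).
\]
\item Let $(\zeta_i,\eta_i)$, $1\le i\le M$, be independent copies of $(\zeta,\eta)$, where $\zeta\in\{0,\dots,D\}$ and $H(\zeta\mid\eta)\ge\epsilon$. Then
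\[
H(\zeta_1+\dots+\zeta_M\mid\eta_1,\dots,\eta_M)\ge\tfrac12\log M-C_\epsilon,
\]
where $C_\epsilon$ depends only on $\epsilon$ and $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add to $u-u'$ an independent uniform vector in the centered unit cube, and use the Gaussian bound for differential entropy.

Part (b) follows by iterating the inequality $H(X+Y+Z)-H(X+Y)\le H(Y+Z)-H(Y)$ for independent variables \cite{KV}.

For (c), there is $\delta=\delta(\epsilon,D)>0$ such that, with probability at least $\delta$, every atom of the conditional law of $\zeta$ has mass at most $1-\delta$. Let $Z$ count the indices for which this occurs. The Kolmogorov--Rogozin inequality \cite{Rog} states that a sum of independent integer variables with largest atoms $a_i$ has largest atom at most $C(\sum(1-a_i))^{-1/2}$. So the conditional entropy is at least $\frac12\E\log(\delta(1+Z))-C'$. Since $Z$ is binomial,
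\[
\E\log(1+Z)\ge-\log\E(1+Z)^{-1}\ge\log(\delta M).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pivot}
For all $c,\epsilon>0$ and $R\ge2$ there are $A$ and $b_0$ such that \eqref{eq:cap} holds, with $m_0(b)$ finite for each $b\ge b_0$.
\end{lemma}

\begin{proof}
Constants depend only on $c$ and $R$, and $b$ is large. The numbers $\ell(t,n)$ increase with $n$; denote their limits by $\ell(t)$. We show that $\log\ell(t)$ has average at least $Rc$, and that little of this average comes from large values.

\emph{Step 1: a Bernstein inequality.} Multiplication by $S$ is an isometry of $\ell^2=\ell^2(\Z_{\ge0})$. Let $\cK=(S\ell^2)^\perp$, and let $(\Delta y)_j=y_{j+1}-y_j$. We have
\[
(1-z)^k=\frac{2^k}{(k-1)!}\int_0^\infty s^{k-1}e^{-s}\exp\Big(-s\frac{1+z}{1-z}\Big)ds .
\]
The integral over $s\ge c$ is $S$ times a bounded analytic function. The rest of the expression is bounded by $(2c)^k/k!$ on the disk. Taking adjoints gives
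\begin{equation}\label{eq:bern}
\|\Delta^ky\|\le\frac{(2c)^k}{k!}\|y\|\qquad(y\in\cK).
\end{equation}
By Newton's formula, on any interval $I$ of at most $t+1$ integers there is a polynomial $p$ of degree less than $k$ with
\begin{equation}\label{eq:newton}
\max_I|y-p|\le\frac{t^k}{k!}\max_I|\Delta^ky| .
\end{equation}

\emph{Step 2: a sampling inequality.} If $U'$ is a pattern with the point $0$ removed, then
\begin{equation}\label{eq:samp}
\|y\|\le e^{C_1\sqrt b}\,\|y\|_{\ell^2(U')}\qquad(y\in\cK).
\end{equation}
The argument is a discrete relative of that in \cite{Kov}. Partition $\Z_{\ge0}$ into intervals $I$ of length $2P$. Each contains $b$ consecutive points of $U'$. For $k\le b$, choose $k$ of these points with spacing $\lfloor b/k\rfloor$. Lagrange interpolation gives, for $\deg p<k$,
\[
\max_I|p|\le\frac{(8Rk)^{k-1}}{(k-1)!}\max_{I\cap U'}|p|\le(8eR)^k\max_{I\cap U'}|p| .
\]
Combine this with \eqref{eq:newton}, sum squares over $I$, and use \eqref{eq:bern}. We get
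\[
\|y\|\le\sqrt{2P}\,(8eR)^k\|y\|_{\ell^2(U')}+2\sqrt{2P}\Big(\frac{32e^3cR^2b}{k^2}\Big)^k\|y\| .
\]
For $k=\lceil8R\sqrt{e^3cb}\,\rceil$, the last term is at most $\|y\|/2$. This proves \eqref{eq:samp}.

\emph{Step 3: the average.} Let $P$ divide $n$, and let $U$ and $T$ be as in \eqref{eq:pivot}. Since $\det G_n=e^{cn}$, Jacobi's identity for complementary minors gives
\[
\prod_{k\in U}T_{kk}^2=e^{2cn}\det\Gamma,
\]
where $\Gamma$ is the principal submatrix of $S_nS_n^T$ on $[0,n)\setminus U$.

Let $y$ be supported on this set, and write $y=y'+y''$ with $y'\in\cK$ and $y''\in S\ell^2$. Then $y^T\Gamma y=\|y''\|^2$. On the pattern we have $y'=-y''$, so \eqref{eq:samp} gives $\|y'\|\le e^{C_1\sqrt b}\|y''\|$. The eigenvalues of $\Gamma$ therefore lie in $[\delta_b,1]$, with $\delta_b>0$ independent of $n$. By \eqref{eq:HS}, $\operatorname{tr}(\mathrm{Id}-\Gamma)=o(n)$. Hence $\log\det\Gamma=o(n)$ for fixed $b$. Since $T_{kk}\le\ell(t_k)$, letting $n\to\infty$ gives
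\begin{equation}\label{eq:avg}
\frac1P\sum_{t=0}^{b-1}\log\ell(t)\ge c .
\end{equation}

\emph{Step 4: individual bounds.} Fix $t$, and put $U'=U^{(t)}\setminus\{0\}$. Suppose that $|y_0|\le\Lambda\|y\|_{\ell^2(U')}$ for all $y\in\cK$. By the Hahn--Banach theorem, there is $u'$ supported in $U'$ with $\|u'\|\le\Lambda$ and $1-u'\in S\ell^2$. Then $\|G(1-u')\|=\|1-u'\|$, so $\ell(t)\le1+\Lambda$. In particular, \eqref{eq:samp} gives
\begin{equation}\label{eq:crude}
\log\ell(t)\le1+C_1\sqrt b\qquad(0\le t<b).
\end{equation}

For a better bound we use G\"unt\"urk's sparse filters \cite{Gun03}. For $r\ge1$, put $x_j=1+j^2$ and
\[
u_r(z)=1-\sum_{j=0}^{r-1}d_jz^{x_j},\qquad d_j=\prod_{\substack{0\le i<r\\ i\ne j}}\frac{x_i}{x_i-x_j}.
\]
By Lagrange interpolation, $u_r$ vanishes to order $r$ at $1$. Its degree is at most $r^2$. Since $\prod_{i\ge1}(1+i^{-2})<3.7$, we have $|d_0|<3.7$ and
\[
|d_j|\le\frac{3.7}{j^2}\cdot\frac{2((r-1)!)^2}{(r-1-j)!\,(r-1+j)!}\le\frac{7.4}{j^2}\qquad(1\le j<r).
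\]
Thus $\|u_r\|_{\ell^1}\le17$.

For $t\ge1$, put
\[
L_t=\log(eb/t),\qquad k=\lceil C_2\sqrt b/L_t\rceil,\qquad C_2=\max\{1,\ 2C_1,\ \sqrt{6ce^3}\}.
\]
Suppose that $t\ge2k$. With $r=\min\{k,\lfloor t/2k\rfloor\}$, the polynomial $u=u_r^{\lceil k/r\rceil}$ has degree at most $t$, constant term $1$, and a zero of order at least $k$ at $1$. Moreover, $\|u\|_{\ell^1}\le17^{1+4k^2/t}$.

The coefficient vector of $u$ annihilates polynomials of degree less than $k$. By \eqref{eq:bern} and \eqref{eq:newton},
\[
|\langle u,y\rangle|\le\|u\|_{\ell^1}\Big(\frac{2ce^2t}{k^2}\Big)^k\|y\|\qquad(y\in\cK).
\]
We have $t/k^2\le C_2^{-2}L_t^2e^{1-L_t}\le3eC_2^{-2}e^{-L_t/2}$. Therefore
\[
\Big(\frac{2ce^2t}{k^2}\Big)^k\le e^{-kL_t/2}\le e^{-C_1\sqrt b}.
\]
Since $\{1,\dots,t\}\subset U'$, the inequality \eqref{eq:samp} gives $|y_0|\le2\|u\|_{\ell^1}\|y\|_{\ell^2(U')}$. Consequently,
\begin{equation}\label{eq:fine}
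\log\ell(t)\le C_3\Big(1+\frac b{t\log^2(eb/t)}\Big)\qquad\text{whenever }t\ge2k .
\end{equation}

\emph{Step 5: truncation.} If $1\le t<2k$, then $t=O(\sqrt b)$, so $L_t\ge\frac13\log b$ and in fact $t=O(\sqrt b/\log b)$. By \eqref{eq:crude}, these values and $t=0$ contribute $O(b/\log b)$ to $\sum_t\log\ell(t)$.

Let $0<\theta<1/e$. By \eqref{eq:fine} and comparison with an integral, the other values $t\le\theta b$ contribute at most
\[
C_3b\Big(\theta+\frac1{\log(e/\theta)}\Big).
\]
For $t>\theta b$, \eqref{eq:fine} gives $\log\ell(t)\le A:=C_3(1+1/\theta)$.

Choose $\theta$ small and then $b_0$ large. By \eqref{eq:avg},
\[
\frac1P\sum_{t=0}^{b-1}\min\{\log\ell(t),A\}\ge c-\frac\epsilon2\qquad(b\ge b_0).
\]
For each fixed $b$ the sum is finite, so \eqref{eq:cap} holds for all sufficiently large $n$.
\end{proof}

\end{document}
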